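\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\qbar}{\bar{q}}
\newcommand{\gbar}{\bar{\gamma}}
\newcommand{\NM}{\dot{N}_k}
\newcommand{\ND}{\ddot{N}_k}
\newcommand{\BM}{\dot{B}_k}
\newcommand{\BD}{\ddot{B}_k}
\newcommand{\AM}{\dot{B}_{\mathrm{ave}}}
\newcommand{\AD}{\ddot{B}_{\mathrm{ave}}}
\newcommand{\tho}{\theta_k^\circ}

\begin{document}
\title{Bit Allocation Laws for Multi-User Channel Feedback Quantization: An Elementary Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary derivation of the bit allocation laws of Khoshnevis and Yu for limited-feedback spatial multiplexing. A base-station with $M$ antennas serves $M$ users, who share $B$ feedback bits and have individual signal-to-interference-plus-noise ratio (SINR) and outage targets. The laws divide the bits among the users and between channel magnitude and channel direction. The derivation has two steps. First, when each user is protected against the entire sum power, the power control problem decouples, and direction quantization amounts to shifting one angle. Second, the variable part of the resulting objective is a sum of $M^2$ numbers with a fixed product, so its unique minimizer makes them equal. This yields the laws with their exact constants, together with the feasibility condition and the $2^{-B/M^2}$ power bound. The proof needs no Lagrange multipliers, no semidefinite programming, and no results from the single-user theory. A short converse shows that the leading terms of the laws also hold for the exact robust sum power.
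\end{abstract}

\section{Introduction}

A multiple-antenna base-station can serve several users at once only if it knows their channels well. The channel directions determine the beams, and the channel magnitudes determine the powers. When this information arrives over a shared rate-limited link, the designer must decide how many bits each quantity deserves.

Khoshnevis and Yu \cite{KY} answer this question for a system that minimizes its average power under SINR and outage constraints. Their main result, \cite[Theorem~4]{KY}, gives the allocation in closed form. This paper proves that theorem by a simpler route, starting from the channel model.

\subsection{Related Work}

Jindal \cite{jindal} determines how direction feedback must grow with the signal-to-noise ratio under zero-forcing, and the authors of \cite{yoo} show that magnitude feedback is also needed for multi-user diversity. The split between the two is studied for power minimization in \cite{KY,KYsingle} and for a mean squared error criterion in \cite{islam}. Later work on robust transmission with quantized channels, e.g. \cite{lin}, treats other uncertainty sets by semidefinite methods. We know of no derivation of the multi-user laws other than that of \cite{KY} and its conference version.

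That derivation solves a linear system for the powers, expands the solution in the quantization angle, and averages the terms under a small-angle approximation. It then imports two codebook bounds from \cite{KYsingle}. One of them has an implicitly defined exponent, which is replaced by its limit. Lagrange multipliers give the final formulas, and a semidefinite program serves to check the power bound numerically.

Several ingredients below are borrowed. The model, the outage rule, and the worst-case angles in Appendix~\ref{A1} come from \cite{KY}. The direction codebook is the usual Gilbert--Varshamov construction \cite{barg}. Equalizing distortions is the classical principle of bit allocation \cite{huang}, and its proof by the arithmetic-geometric mean (AM--GM) inequality is also classical \cite[Ch.~8]{gersho}. The authors of \cite{bhagavatula} apply this inequality to multi-cell feedback, and its use with unequal exponents is the basis of geometric programming \cite{duffin}.

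\subsection{System Model}

The base-station has $M\ge2$ antennas. User $k$, $1\le k\le M$, has one antenna, a channel $\bh_k\in\mathbb{R}^M$, and unit noise power. With unit-norm beams $\bv_l$ and powers $P_l$, its SINR at a channel value $\bw$ is
\[
\mathrm{SINR}_k(\bw)=\frac{P_k|\bw^T\bv_k|^2}{\sum_{l\ne k}P_l|\bw^T\bv_l|^2+1}.
\]

\noindent\emph{Assumptions}:
\begin{itemize}
\item[A1.] The channels are i.i.d. The direction of $\bh_k$ is uniform and is independent of the \emph{inverse gain} $Z_k=1/\|\bh_k\|^2$, which has a continuous distribution function and a finite mean $\rho$.
\item[A2.] User $k$ reports one of at most $\NM$ magnitude indices and one of at most $\ND$ directions. The bounds $\NM=2^{\BM}$ and $\ND=2^{\BD}$ need not be integers.
\item[A3.] The direction codebooks undergo independent uniform random rotations known at both ends, as suggested in \cite{KY}.
\item[A4.] The beams are zero-forcing for the reported directions.
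\end{itemize}

\subsection{Problem Formulation}

User $k$ requires an SINR of $\gamma_k>0$, except with probability $q_k\in(0,1)$. Following \cite{KY}, we fix the outage events in advance, allotting $q_k/2$ to the magnitude and $q_k/2$ to the direction. Outside these events, the target must be met throughout a sector containing every channel consistent with the feedback. The aim is a small average sum power under the budget $\sum_k(\BM+\BD)=B$.

The laws of \cite{KY} describe the minimizer of a particular bound on this average, denoted by $J$ in \eqref{J}. We derive the bound and find its minimizer.

\subsection{Proposed Approach}

The simplification rests on three observations.
\begin{itemize}
\item[1.] Power is linear in the inverse gain. Rounding $Z_k$ up to an evenly spaced grid therefore takes the place of the magnitude quantization theory of \cite{KYsingle}.
\item[2.] The interfering power never exceeds the sum power. Protecting every user against the latter leaves one scalar equation, and the average is controlled by one integral of $1/\sin^2$.
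\item[3.] A direction term in $J$ can be split into $M-1$ equal parts. The budget then fixes the product of all $M^2$ terms, and AM--GM gives the minimizer, its uniqueness, and the minimum together.
\end{itemize}

\subsection{Organization of the Paper}

Section~\ref{S2} constructs the codebooks and Section~\ref{S3} bounds the power. Section~\ref{S4} presents the bit allocation laws as Theorem~\ref{T3}. Section~\ref{S5} adds a converse, which the earlier sections do not use, and Section~\ref{S6} closes with some remarks.

\emph{Notations:} We write $m=M-1$ and take logarithms to base 2. A bar denotes the geometric mean over the users, as in $\gbar$ and $\qbar$. Angles are measured between lines and lie in $[0,\pi/2]$. The expression $\E[X;A]$ is the expectation of $X$ times the indicator of $A$. Finally,
\[
\lambda_M=\left(\frac{\sqrt{\pi}\,\Gamma((M+1)/2)}{\Gamma(M/2)}\right)^{1/m}.
\]

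\section{Product Codebooks and Outage Regions}\label{S2}

\subsection{Magnitude Codebook and Magnitude Outage}

Choose $z_k$ with $\Pr[Z_k>z_k]=q_k/2$. If $Z_k>z_k$, the user sends a reserved outage index. Otherwise it sends a level $\tZ_k\ge Z_k$. Define
\[
\rho_k=\E[Z_k;Z_k\le z_k],\qquad \mu_k=\E[\tZ_k;Z_k\le z_k].
\]
For $\NM\ge4$, we take $n=\lfloor\NM\rfloor-1\ge\NM/2$ levels $z_k/n,2z_k/n,\ldots,z_k$ and round up. Then
\begin{equation}\label{mag}
\mu_k\le\rho_k+2z_k/\NM.
\end{equation}
Since $\rho-\rho_k=\E[Z_k;Z_k>z_k]\ge z_kq_k/2$, we also have
\begin{equation}\label{mag2}
\mu_k\le\rho\quad\text{whenever }\NM\ge4/q_k.
\end{equation}

\subsection{Direction Codebook and Direction Outage}

The angle between a uniform line and a fixed line has density $m\lambda_M^{-m}\sin^{m-1}t$ on $[0,\pi/2]$. Integrating the inequalities $\sin^{m-1}t\cos t\le\sin^{m-1}t\le t^{m-1}$ shows that the probability $\nu(t)$ of a cap of angular radius $t$ satisfies
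\begin{equation}\label{cap}
(\sin t/\lambda_M)^m\le\nu(t)\le(t/\lambda_M)^m.
\end{equation}
For $\ND$ large enough that
\begin{equation}\label{phi}
\phi_k=3\lambda_M\ND^{-1/m}
\end{equation}
is below $\pi/2$, we take a maximal set of lines with pairwise angles greater than $\phi_k$. The caps of radius $\phi_k/2$ around these lines are disjoint. As $\sin(\phi_k/2)\ge\phi_k/3$, each has probability at least $1/\ND$, so there are at most $\ND$ lines. By maximality, the nearest codeword $\tu_k$ satisfies $\angle(\bh_k,\tu_k)\le\phi_k$.

By A1 and A3, the lines $\tu_k$ are uniform, mutually independent, and independent of the gains. They are almost surely linearly independent, and $\bv_k$ is the unit normal to the span of the $\tu_l$, $l\ne k$. The angle $\theta_k$ between $\tu_k$ and this span therefore has density
\begin{equation}\label{f}
f(\theta)=m\lambda_M^{-m}\cos^{m-1}\theta,\qquad 0\le\theta\le\pi/2.
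\end{equation}
In \cite{KY}, $\theta_k$ is modeled as uniform, which agrees with \eqref{f} only for $M=2$. We cover both cases by using only that $\theta_k$ is independent of $Z_k$ and has a density $f$ with maximum $c$. Thus $c=2/\pi$ in the model of \cite{KY}, and $c=m\lambda_M^{-m}$ under \eqref{f}. In either case $c\ge2/\pi$. We set
\begin{equation}\label{theta}
\tho=q_k/(2c)<\pi/4.
\end{equation}
User $k$ is \emph{active} if $Z_k\le z_k$ and $\theta_k\ge\tho$. By the union bound, it is inactive with probability at most $q_k$. The set of active users is denoted by $\K$.

\section{Power Control with Sector-Type Uncertainty Regions}\label{S3}

The channel of an active user lies in the sector
\[
S_k=\{\bw:\ \|\bw\|^{-2}\le\tZ_k,\ \angle(\bw,\tu_k)\le\phi_k\}.
\]
Let $P$ be the least sum power for which $\mathrm{SINR}_k(\bw)\ge\gamma_k$ for all $k\in\K$ and $\bw\in S_k$, with $P=\infty$ if no powers achieve this. The sectors in \cite{KY} also have an outer radius. It does not affect $P$, because the SINR increases with $\|\bw\|$.

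\begin{theorem}\label{T1}
Suppose $\phi_k<\tho$ for every $k$, and define
\[
L=\sum_{k\in\K}\frac{\gamma_k\tZ_k}{\sin^2(\theta_k-\phi_k)},\qquad
\epsilon=\sum_{k=1}^M\frac{\gamma_k\sin^2\phi_k}{\sin^2(\tho-\phi_k)}.
\]
Then $P\ge L$. If $\epsilon<1$, then also $P\le L/(1-\epsilon)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A1}.
\end{IEEEproof}

The number $\epsilon$ is deterministic and is of second order in the $\phi_k$. The quantity $L$ is the perfect-information zero-forcing power, with each inverse gain rounded up and each angle reduced by $\phi_k$. By independence,
\begin{equation}\label{EL}
\E[L]=\sum_{k}\gamma_k\mu_kG_k(\phi_k),
\end{equation}
where, for $0\le\phi<\tho$,
\begin{equation}\label{G}
G_k(\phi)=\int_{\tho}^{\pi/2}\!\frac{f(\theta)\,d\theta}{\sin^2(\theta-\phi)}
\le c\cot(\tho-\phi)\le\frac{c}{\tho-\phi}.
\end{equation}

\section{Codebook Optimization and Bit Allocation Laws}\label{S4}

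The objective adopted in \cite{KY} is
\begin{equation}\label{J}
J=\sum_{k=1}^M\frac{\gamma_k}{\tho}\left(1+\NM^{-1}+\frac{4\lambda_M}{\tho}\ND^{-1/m}\right).
\end{equation}
It is reached there through approximations. For the codebooks of Section~\ref{S2}, it gives a true upper bound.

\begin{theorem}\label{T2}
There is an $N_0$, depending only on $M$, $c$, and the targets, such that $\E[P]\le c\rho J$ whenever all $\NM,\ND\ge N_0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A2}.
\end{IEEEproof}

We now come to the main result. For $c=2/\pi$, that is, $\tho=\pi q_k/4$, it is exactly \cite[Theorem~4]{KY}.

\begin{theorem}\label{T3}
Let $\kappa=\frac{m}{M}\log\frac{8c\lambda_M}{m}$ and
\begin{align*}
\AM&=\frac{B}{M^2}-\frac{m}{M}\log\frac1\qbar-\kappa,\\
\AD&=\frac{mB}{M^2}+\frac{m}{M}\log\frac1\qbar+\kappa.
\end{align*}
For every $B$, the function $J$ has a unique minimizer over positive $\NM,\ND$ with $\prod_k\NM\ND=2^B$, namely
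\begin{align}
\BM&=\AM+\log\frac{\gamma_k}{\gbar}+\log\frac{\qbar}{q_k},\label{law1}\\
\BD&=\AD+m\log\frac{\gamma_k}{\gbar}+2m\log\frac{\qbar}{q_k}.\label{law2}
\end{align}
With $a_k=\gamma_k/\tho$, the minimum is $\sum_ka_k+M^2\bar a\,2^{-\AM}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A3}.
\end{IEEEproof}

All the sizes tend to infinity with $B$, so Theorem~\ref{T2} applies to this allocation when $B$ is large. The other conclusions of \cite{KY} about the allocation, its Corollary~1 and Theorems~5 and~6, are recovered as follows.

\begin{corollary}\label{C1}
The allocation \eqref{law1}--\eqref{law2} has these properties.
\begin{itemize}
\item[(a)] Each user's bits satisfy
\begin{align}
\BD&=m\BM+m\log(1/q_k)+M\kappa,\label{ratio}\\
\BM+\BD&=\frac BM+M\log\frac{\gamma_k}{\gbar}+(2M-1)\log\frac{\qbar}{q_k}.\nonumber
\end{align}
\item[(b)] Let all $\gamma_k>1$, and put $\Delta=\max_k\frac{q_k\sqrt{\gbar}}{\qbar\sqrt{\gamma_k}}$. All the SINR and outage targets can be met if
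\[
\frac{B}{M^2}>\frac12\log(2M^3\gbar)+\frac mM\log\frac1\qbar+\log\Delta+\kappa.
\]
\item[(c)] For all sufficiently large $B$,
\[
\E[P]<c\rho\Big(\sum_ka_k\Big)\left(1+\frac{M2^\kappa}{\qbar}\,2^{-B/M^2}\right).
\]
\end{itemize}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{A4}.
\end{IEEEproof}

For $c=2/\pi$, the factor $c\rho\sum_ka_k$ is the expression used in \cite{KY} for the perfect-information power, and $M2^\kappa$ is the constant $\sigma_{\mathrm{MU}}$ of that paper.

\section{Analytical Validation}\label{S5}

The bound $c\rho J$ has slack, here as in \cite{KY}, because $\rho$ includes gains for which the user is not served. Indeed, \eqref{mag2} shows that this slack eventually pays for all the magnitude rounding. One may therefore ask whether minimizing $J$ says anything about $\E[P]$ itself. This section shows that it does.

The appropriate baseline is zero-forcing with perfect information and the same outage thresholds. Its average power is
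\[
P_0=\sum_k\gamma_k\rho_kG_k(0).
\]
We now allow arbitrary codebooks: any levels with $\tZ_k\ge Z_k$, and any set of lines whose caps of some radius $\phi_k<\tho$ cover all directions. Theorem~\ref{T1} and \eqref{EL} hold for all such codebooks. For given sizes, let $D$ be the infimum of $\E[P]-P_0$ over them, with $D=\infty$ if there are none.

\begin{theorem}\label{T4}
Fix the targets, and assume that $Z_k$ has a continuous density. As $B\to\infty$, the infimum of $D$ over all allocations is $\Theta(2^{-B/M^2})$, and \eqref{law1}--\eqref{law2} achieves this order. Every allocation that achieves this order differs from \eqref{law1}--\eqref{law2} by $O(1)$ bits in each coordinate.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{A5}.
\end{IEEEproof}

The $O(1)$ terms may depend on the targets and on the gain distribution. Theorem~\ref{T4} thus confirms the leading terms $B/M^2$ and $mB/M^2$. The additive constants in Theorem~\ref{T3} are exact for $J$, and we do not claim that they are exact for $\E[P]$.

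\section{Concluding Remarks}\label{S6}

The factor $M-1$ in the laws is a count of equal terms. A magnitude contributes one term and a direction contributes $M-1$, and at the optimum every term carries the same cost.

Theorem~\ref{T3} holds for any $c>0$ in \eqref{theta}. Using the exact density \eqref{f} in place of the uniform model therefore changes only $\kappa$. For $M=3$, it raises $\kappa$ from about $1.23$ to $5/3$, which moves about $0.43$ bit per user from magnitude to direction. For the complex-channel objective at the end of \cite{KY}, each direction term is split into $2m$ parts, and the same argument gives $\BD=2m\BM+O(1)$.

As in \cite{KY}, the results concern product codebooks, zero-forcing beams, and preassigned outage events. The design problem without these restrictions is not addressed.

\appendix

\subsection{Proof of Theorem~\ref{T1}}\label{A1}

Let $k\in\K$, $\bw\in S_k$, and $\hat\bw=\bw/\|\bw\|$. Zero-forcing gives $\angle(\tu_k,\bv_k)=\pi/2-\theta_k$ and $\angle(\tu_k,\bv_l)=\pi/2$ for $l\ne k$. By the triangle inequality for angles,
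\[
|\hat\bw^T\bv_k|\ge\sin(\theta_k-\phi_k),\qquad|\hat\bw^T\bv_l|\le\sin\phi_k.
\]
Suppose $\epsilon<1$ and put $T=L/(1-\epsilon)$. Give zero power to the inactive users, and give each active user
\[
P_k=\gamma_k\,\frac{\tZ_k+T\sin^2\phi_k}{\sin^2(\theta_k-\phi_k)}.
\]
Since $\theta_k\ge\tho$ on $\K$, we have $\sum_kP_k\le L+\epsilon T=T$. Dividing the numerator and denominator of the SINR by $\|\bw\|^2$ now gives
\[
\mathrm{SINR}_k(\bw)\ge\frac{P_k\sin^2(\theta_k-\phi_k)}{T\sin^2\phi_k+\tZ_k}=\gamma_k.
\]
Hence $P\le T$.

For the lower bound, tilt $\tu_k$ away from $\bv_k$ by $\phi_k$, and scale the result so that $\|\bw\|^{-2}=\tZ_k$. This vector lies in $S_k$. Even without interference, its constraint forces $P_k\ge\gamma_k\tZ_k/\sin^2(\theta_k-\phi_k)$. Summing over $\K$ gives $P\ge L$.

\subsection{Proof of Theorem~\ref{T2}}\label{A2}

Take $N_0\ge\max_k4/q_k$, and large enough that $\phi_k<\tho$ and $\epsilon<1$. Note that $\epsilon=O(\sum_k\phi_k^2)$. Theorem~\ref{T1}, together with \eqref{mag2}, \eqref{EL}, and \eqref{G}, gives
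\begin{align*}
\frac{\E[P]}{c\rho}&\le\frac1{1-\epsilon}\sum_k\frac{\gamma_k}{\tho-\phi_k}\\
&=\sum_k\frac{\gamma_k}{\tho}\Big(1+\frac{\phi_k}{\tho}\Big)+O\Big(\sum_k\phi_k^2\Big).
\end{align*}
For large $N_0$, the remainder is at most $\frac13\sum_k\gamma_k\phi_k/(\tho)^2$. Since $\frac43\phi_k=4\lambda_M\ND^{-1/m}$, the right-hand side is at most $J$.

\subsection{Proof of Theorem~\ref{T3}}\label{A3}

Define
\[
s_k=a_k\NM^{-1},\qquad t_k=\frac{4\lambda_Ma_k}{m\tho}\,\ND^{-1/m}.
\]
Then $J-\sum_ka_k=\sum_k(s_k+mt_k)$ is a sum of $M^2$ positive numbers, with each $t_k$ listed $m$ times. By \eqref{theta} and the definition of $\kappa$, we have $t_k^m=2^{M\kappa}(a_k/q_k)^m/\ND$. The budget is therefore equivalent to
\[
\prod_ks_kt_k^m=\bar a^{M^2}\,2^{M^2\kappa}\,\qbar^{-Mm}\,2^{-B}=\big(\bar a\,2^{-\AM}\big)^{M^2}.
\]
By AM--GM, the sum is at least $M^2\bar a\,2^{-\AM}$, with equality exactly when
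\[
s_k=t_k=\bar a\,2^{-\AM}\quad\text{for all }k.
\]
These equations determine the sizes uniquely and satisfy the budget. The equation for $s_k$ is \eqref{law1}, and $t_k^m=s_k^m$ is \eqref{ratio}. Substituting \eqref{law1} into \eqref{ratio} gives \eqref{law2}, because $\AD=m\AM+m\log(1/\qbar)+M\kappa$.

\subsection{Proof of Corollary~\ref{C1}}\label{A4}

(a) We have just proved \eqref{ratio}. The second identity is the sum of \eqref{law1} and \eqref{law2}.

(b) The hypothesis says that $2^{\AM}>\Delta\sqrt{2M^3\gbar}$. By \eqref{law1}, this implies $\NM>\sqrt{2M^3\gamma_k}>4$. From $s_k=t_k$ and \eqref{phi},
\[
\frac{\phi_k}{\tho}=\frac{3m}{4\NM}<\frac{3}{4\sqrt{2M\gamma_k}}<\frac38.
\]
Both codebooks of Section~\ref{S2} are thus defined. Since $\sin t\ge0.9t$ on $[0,\pi/4]$, we have $\sin(\tho-\phi_k)\ge\frac9{16}\tho$. Each term of $\epsilon$ is then below $8/(9M)$, and Theorem~\ref{T1} applies.

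(c) Since $M\bar a\le\sum_ka_k$, the minimum of $J$ is at most $(\sum_ka_k)(1+M2^{-\AM})$. Now use Theorem~\ref{T2} and the inequality $\qbar^{-m/M}<1/\qbar$.

\subsection{Proof of Theorem~\ref{T4}}\label{A5}

Put $W=\sum_k(\NM^{-1}+m\ND^{-1/m})$. The function $G_k$ is smooth and convex on $[0,\tho)$, with $G_k'(0)>0$. For the codebooks of Section~\ref{S2}, Theorem~\ref{T1}, \eqref{mag}, and \eqref{EL} give $D=O(W)$ as $W\to0$. Under \eqref{law1}--\eqref{law2}, this is $O(2^{-B/M^2})$.

Now consider arbitrary codebooks. The density of $Z_k$ is at least some $p>0$ on an interval of length $\ell>0$ inside $(0,z_k)$. The levels cut this interval into at most $2\NM$ pieces, of lengths $\ell_i$. Within a piece, $\tZ_k-Z_k$ is at least the distance from $Z_k$ to the right endpoint. By the Cauchy--Schwarz inequality,
\[
\mu_k-\rho_k\ge\frac p2\sum_i\ell_i^2\ge\frac{p\ell^2}{4\NM}.
\]
The caps cover all directions, so \eqref{cap} gives $\phi_k\ge\lambda_M\ND^{-1/m}$. Substituting these bounds and $G_k(\phi_k)\ge G_k(0)+G_k'(0)\phi_k$ into $\E[P]\ge\E[L]$ yields $D\ge CW$. Here $C>0$ does not depend on the sizes.

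Finally, $W$ is a sum of $M^2$ positive numbers with product $2^{-B}$, so $W\ge M^22^{-B/M^2}$. If $D\le K2^{-B/M^2}$, each of these numbers is at most $(K/C)2^{-B/M^2}$. Their fixed product then makes each at least $(K/C)^{1-M^2}2^{-B/M^2}$. Taking logarithms gives $\BM=B/M^2+O(1)$ and $\BD=mB/M^2+O(1)$, as required.

\end{document}
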